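\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\cP{{\mathcal P}}
\def\cU{{\mathcal U}}
\def\bN{{\mathbf N}}
\newcommand{\ie}{{\it i.e.\/}\ }
\newcommand{\cf}{{\it cf.\/}\ }

\title{The fundamental relation of a weakly associative hypergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two elements of an $H_v$-group are $\beta$-related when they belong to a common finite product. We answer in the negative the question of Vougiouklis whether $\beta$ is transitive, by constructing a commutative $H_v$-group on the integers $n\geq 2$ whose law takes at most two values and in which distinct primes are never related. The construction extends to $H_v$-rings and $H_v$-fields. We then determine the transitive closure of $\beta$ in an arbitrary $H_v$-group: it is always equal to $\beta^2$. Finally, we prove that $\beta$ is transitive as soon as one fundamental class is finite, and in particular in every finite $H_v$-group.
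\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A law of composition becomes multivalued when one passes to the quotient by an equivalence relation which is not a congruence. Double cosets in a group lead in this way to the hypergroups of F.~Marty \cite{Marty}, and the orbits of a group of units in a ring lead to the hyperrings of M.~Krasner \cite{Krasner}. The basic tool for going in the opposite direction, from a multivalued law back to an ordinary one, is due to M.~Koskas \cite{Koskas}. One sets
\begin{equation}\label{betadef}
x\,\beta\,y \iff \text{$x$ and $y$ belong to a common finite product,}
\end{equation}
and one lets $\beta^*$ be the transitive closure of $\beta$. This is the {\em fundamental relation}, and the quotient of a hypergroup by $\beta^*$ is the largest group onto which it maps. A theorem of D.~Freni \cite{Freni} states that in a hypergroup the passage to the transitive closure is superfluous:
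\begin{equation}\label{question}
\beta^*=\beta .
\end{equation}

In 1990, T.~Vougiouklis \cite{V1} introduced the larger class of {\em $H_v$-groups}, where the two sets $(x\circ y)\circ z$ and $x\circ(y\circ z)$ are only required to meet. This class contains the quotient of a group by an arbitrary equivalence relation. Its theory is organized around the fundamental relation, which enters for instance in the very definition of an $H_v$-field. The quotient by $\beta^*$ is still a group, and Vougiouklis asked in \cite{V2} whether \eqref{question} holds in every $H_v$-group. He obtained a positive answer when some class of $\beta^*$ is reduced to one element. D.-S.~Lee and S.-C.~Chung \cite{LC} took up the problem and obtained a positive answer in some special cases. To our knowledge the question has remained open, even for finite $H_v$-groups.

In this paper we answer it. Let $\beta^2$ be the relation which holds between $x$ and $y$ when $x\,\beta\,w$ and $w\,\beta\,y$ for some $w$. We obtain the following results.\vspace{.05in}

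$-$~The equality \eqref{question} is false in general, even for commutative $H_v$-groups in which every set $x\circ y$ has at most two elements.\vspace{.05in}

$-$~The equality $\beta^*=\beta^2$ holds in every $H_v$-group.\vspace{.05in}

$-$~The equality \eqref{question} holds in every $H_v$-group in which at least one class of $\beta^*$ is finite.\vspace{.05in}

Section \ref{prelim} contains the definitions and a criterion for the transitivity of $\beta$. The criterion shows that a counterexample can have neither a left unit nor a right unit. We work there with an arbitrary family of subsets which is stable under the law, so that our positive results also apply to $H_v$-rings.

In section \ref{counter}, we construct the counterexample $\bN$. We start from the multiplicative semigroup of the integers $n\geq 2$, and we assign to each equation $w\in u\circ x$ a prime number of its own as a solution. This is in the spirit of the construction of free quasigroups (\cf \cite{Evans}). The main point is that a prime can only occur in a product as its least element. Theorem \ref{thmcounter} follows. Corollary \ref{anygroup} and Theorem \ref{thmring} provide counterexamples with any prescribed fundamental group, ring or field.

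In section \ref{twosteps}, we prove that chains of length two always suffice (Theorem \ref{thmtwo}). By the example $\bN$, this is the best possible extension of Freni's theorem to $H_v$-groups.

In section \ref{finite}, we show that if one class of $\beta^*$ is finite, then every class is itself a product (Theorem \ref{thmfinite}). This contains the result of Vougiouklis recalled above and settles the finite case. The proof borrows from graph theory the idea of the core of a finite structure (\cf \cite{HN}).

All the proofs are elementary and none of them depends on the results cited above.

\section{Weak hyperstructures}\label{prelim}

In this section we fix the terminology, recall the construction of the fundamental group, and characterize the $H_v$-groups for which \eqref{question} holds.

\subsection{$H_v$-groups and $H_v$-rings}

A {\em hyperoperation} on a non-empty set $H$ assigns to each pair $(x,y)\in H\times H$ a non-empty subset $x\circ y\subset H$. For $A,B\subset H$ one lets $A\circ B$ be the union of the sets $a\circ b$ with $a\in A$ and $b\in B$. We write $x$ in place of $\{x\}$ in such expressions.

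\begin{defn}
An $H_v$-group is a non-empty set $H$ with a hyperoperation such that, for all $x,y,z\in H$,\vspace{.05in}

$(R)$\quad $x\circ H=H\circ x=H$,\vspace{.05in}

$(W)$\quad $\big((x\circ y)\circ z\big)\cap\big(x\circ(y\circ z)\big)\neq\emptyset$.
\end{defn}

The axiom $(R)$ of {\em reproduction} says that, given $a,b\in H$, each of the conditions $b\in a\circ x$ and $b\in x\circ a$ has a solution $x$. The axiom $(W)$ is {\em weak associativity}. A {\em hypergroup} is an $H_v$-group in which the two sets in $(W)$ are always equal.

We denote by $\cP(H)$ the smallest family of subsets of $H$ which contains the singletons and contains $U\circ V$ whenever it contains $U$ and $V$. Its members are the {\em products} of \eqref{betadef}. Thus all bracketings are allowed.

An {\em $H_v$-ring} is a set $R$ with two hyperoperations such that $(R,+)$ is an $H_v$-group, the multiplication fulfills $(W)$, and for all $x,y,z\in R$
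\begin{equation}\label{weakdist}
x(y+z)\cap(xy+xz)\neq\emptyset,\qquad (x+y)z\cap(xz+yz)\neq\emptyset.
\end{equation}
The {\em polynomial sets} of $R$ are the subsets obtained from the singletons by finitely many additions and multiplications. One writes $x\,\gamma\,y$ when $x$ and $y$ belong to a common polynomial set. The quotient of $R$ by the transitive closure $\gamma^*$ is the {\em fundamental ring} of $R$, and $R$ is an {\em $H_v$-field} when this ring is a field (\cf \cite{V1}, \cite{V2}, and \cite{PPS} for general multialgebras).

\subsection{Stable families and the fundamental group}\label{stable}

The relations $\beta$ and $\gamma$ can be treated at the same time.

\begin{defn}
A family $\cU$ of subsets of an $H_v$-group $H$ is stable if it contains the singletons and if $U\circ V\in\cU$ for all $U,V\in\cU$. A subset of $H$ is small (for $\cU$) if it is contained in a member of $\cU$.
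\end{defn}

We shall constantly use the implication
\begin{equation}\label{smallprod}
A \text{ and } B \text{ are small}\ \Longrightarrow\ A\circ B \text{ is small.}
\end{equation}
Given a stable family $\cU$, we write $x\sim y$ when $\{x,y\}$ is small. This relation is reflexive and symmetric. We denote its transitive closure by $\approx$, we call the equivalence classes of $\approx$ simply {\em classes}, and we let $\pi:H\to H/\!\approx$ be the quotient map. For $\cU=\cP(H)$ the relations $\sim$ and $\approx$ are $\beta$ and $\beta^*$. For the family of polynomial sets in the $H_v$-group $(R,+)$ they are $\gamma$ and $\gamma^*$.

The next lemma is standard (\cf \cite{V2}). We include the proof for completeness.

\begin{lem}\label{group}
Let $\cU$ be a stable family in an $H_v$-group $H$. There is a unique group law on $H/\!\approx$ such that
\begin{equation}\label{hom}
z\in x\circ y\ \Longrightarrow\ \pi(z)=\pi(x)\pi(y).
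\end{equation}
Moreover, for any two classes $K$ and $L$ there exists $x\in H$ such that $L=x\circ K$.
\end{lem}

\proof If $x\sim x'$ and $y\sim y'$, then $\{x,x'\}\circ\{y,y'\}$ is small by \eqref{smallprod}, so that $\pi$ is constant on this set. It follows that $\pi$ takes a single value on $x\circ y$, and that this value only depends on $\pi(x)$ and $\pi(y)$. Thus \eqref{hom} defines a law on $H/\!\approx$. This law is associative by $(W)$, and by $(R)$ all the equations $g\xi=h$ and $\xi g=h$ have solutions. Hence it is a group law.

Given $K$ and $L$, choose $x$ with $\pi(x)\pi(K)=\pi(L)$. Then $x\circ K\subset L$ by \eqref{hom}. Conversely, any $z\in L$ belongs to $x\circ y$ for some $y$ by $(R)$, and \eqref{hom} forces $y\in K$. \endproof

For $\cU=\cP(H)$ this group is the {\em fundamental group} of $H$. In general we denote by $\omega\subset H$ the class which is its neutral element. By $(R)$ and \eqref{hom} one has
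\begin{equation}\label{heart}
a\approx b\iff b\in x\circ a\ \text{ for some } x\in\omega .
\end{equation}

\subsection{A criterion for transitivity}

\begin{prop}\label{criterion}
Let $\cU$ be a stable family in an $H_v$-group $H$. The relation $\sim$ is transitive if and only if there exists $x\in H$ with the following property:
\begin{equation}\label{star}
\text{for every $a\in H$ there is $y\in H$ such that $a\in x\circ y$ and $y\sim a$.}
\end{equation}
\end{prop}

\proof If $\sim$ is transitive, then any $x\in\omega$ fulfills \eqref{star}, by $(R)$ and \eqref{heart}.

Conversely, assume that $x$ fulfills \eqref{star}. Then $x\in\omega$ by \eqref{hom}. Let $x'\sim x$. We claim that
\begin{equation}\label{star2}
b\in x'\circ a\ \Longrightarrow\ a\sim b .
\end{equation}
Indeed, with $y$ as in \eqref{star}, the small set $\{x,x'\}\circ\{y,a\}$ contains both $a$ and $b$. By $(R)$ and \eqref{star2}, the element $x'$ in turn fulfills \eqref{star}. By induction on the length of a chain, \eqref{star2} holds for all $x'\in\omega$. Then \eqref{heart} shows that $\approx$ coincides with $\sim$. \endproof

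\begin{cor}\label{unit}
If an $H_v$-group has a left unit, \ie an element $e$ such that $a\in e\circ a$ for all $a$, then $\beta^*=\beta$. The same holds if it has a right unit.
\end{cor}

\proof A left unit fulfills \eqref{star} with $y=a$. For a right unit one passes to the opposite hyperoperation, which has the same products. \endproof

\begin{rem}\label{frenirem}{\rm
Freni's theorem follows from Proposition \ref{criterion}. In a hypergroup, choose $x,y$ with $y\in x\circ y$. Given $b\in x\circ a$, choose $z$ with $a\in y\circ z$. Then $a\in(x\circ y)\circ z$ and $b\in x\circ(y\circ z)$. These two products are equal, so that $a\,\beta\,b$, and $x$ fulfills \eqref{star} by $(R)$. In an $H_v$-group the two products merely intersect. We return to this computation in section \ref{twosteps}.
}\end{rem}

\section{The $H_v$-group $\bN$}\label{counter}

A hyperoperation whose values contain those of a semigroup law is automatically weakly associative. In this section we enlarge the multiplication of the integers just enough to obtain reproduction. In view of Corollary \ref{unit}, the integer $1$ has to be left out.

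\subsection{Construction of $\bN$}

Let $\bN=\{2,3,4,\ldots\}$. We list the pairs $(u,w)\in\bN\times\bN$ by increasing value of $\max(u,w)$, and lexicographically when the maxima are equal. If $(u,w)$ is the $k$-th pair, we let $p(u,w)$ be the $k$-th odd prime. Thus
$$
p(2,2)=3,\quad p(2,3)=5,\quad p(3,2)=7,\quad p(3,3)=11,\quad\ldots
$$
The map $p$ is a bijection from $\bN\times\bN$ onto the set of odd primes. There are $k^2\geq k$ pairs whose maximum is at most $k+1$, so that the $k$-th pair is one of them. Since the $k$-th odd prime is at least $2k+1$, one gets
\begin{equation}\label{large}
p(u,w)>\max(u,w).
\end{equation}
We define a hyperoperation on $\bN$ by
\begin{equation}\label{law}
u\circ v=\begin{cases}
\{uv,\,w\} & \text{if $v=p(u,w)$ or $u=p(v,w)$,}\\
\{4,\,8\} & \text{if $u=v=2$,}\\
\{uv\} & \text{otherwise.}
\end{cases}
\end{equation}
By \eqref{large}, an equality $v=p(u,w)$ requires $v>u$, while $u=p(v,w)$ requires $u>v$. Since $p$ is injective, there is at most one $w$ as in the first line, and there is none when $u=v$. Hence \eqref{law} is well defined. The second line only serves to make the fundamental group trivial.

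\begin{lem}\label{ishv}
$(\bN,\circ)$ is a commutative $H_v$-group, and its fundamental group is trivial.
\end{lem}

\proof The definition \eqref{law} is symmetric in $u$ and $v$. The integer $xyz$ belongs to both sets in $(W)$. The axiom $(R)$ holds since $w\in u\circ p(u,w)$.

We show that $\pi(n)=1$ by induction on $n$, using \eqref{hom}. One has $\pi(uv)=\pi(u)\pi(v)$ for all $u,v$. Since $8\in 2\circ 2$, this gives $\pi(2)^3=\pi(2)^2$ and $\pi(2)=1$. It also gives the induction step when $n$ is composite. If $n$ is an odd prime, then $n=p(u,w)$ with $u,w<n$, and $\pi(u)\pi(n)=\pi(w)$ gives $\pi(n)=1$. \endproof

\subsection{Prime numbers in products}

\begin{defn}
A subset $U\subset\bN$ is admissible if every prime number which belongs to $U$ is the least element of $U$.
\end{defn}

Singletons are admissible, and so are the sets which contain no prime. An admissible set contains at most one prime.

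\begin{lem}\label{key}
If $U$ and $V$ are admissible, then $U\circ V$ is admissible.
\end{lem}

\proof Let $q$ be a prime which belongs to $u\circ v$, with $u\in U$ and $v\in V$. Since $uv$ and $8$ are composite, one has $v=p(u,q)$ or $u=p(v,q)$. As $U\circ V=V\circ U$, we may assume that $v=p(u,q)$. Then $v$ is prime, and the admissibility of $V$ together with \eqref{large} gives
\begin{equation}\label{vmin}
v=\min V,\qquad v>u,\qquad v>q .
\end{equation}
Let $z\in u'\circ v'$, with $u'\in U$ and $v'\in V$. We need to show that $z\geq q$. Since $v'\geq v>2$, the second line of \eqref{law} does not apply to $(u',v')$. Three possibilities remain.\vspace{.05in}

$\bullet$~$z=u'v'$. Then $z>v'\geq v>q$.\vspace{.05in}

$\bullet$~$v'=p(u',z)$. Then $v'$ is a prime which belongs to $V$, so that $v'=\min V=v$. The injectivity of $p$ gives $z=q$.\vspace{.05in}

$\bullet$~$u'=p(v',z)$. Then $u'$ is a prime which belongs to $U$, so that $u'=\min U$. By \eqref{vmin} and \eqref{large} one gets
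$$
u'\leq u<v\leq v'<u',
$$
which is absurd. \endproof

\begin{thm}\label{thmcounter}
In the commutative $H_v$-group $\bN$, every set $u\circ v$ has at most two elements, any two elements are $\beta^*$-related, and no two distinct primes are $\beta$-related. In particular $\beta^*\neq\beta$.
\end{thm}

\proof The first two statements follow from \eqref{law} and Lemma \ref{ishv}. By Lemma \ref{key} and induction, every member of $\cP(\bN)$ is admissible. Hence it contains at most one prime. \endproof

\begin{rem}{\rm
The failure of transitivity can be seen on small numbers. The pair $(2,7)$ is the $26$-th one in the list, so that $p(2,7)=103$. Then
\begin{align*}
(3\circ 2)\circ 103&=\{2,6\}\circ 103=\{7,\,206,\,618\},\\
3\circ(2\circ 103)&=3\circ\{7,206\}=\{2,\,21,\,618\}.
\end{align*}
Thus $7\,\beta\,618$ and $618\,\beta\,2$, while no product contains both $7$ and $2$.
}\end{rem}

\begin{rem}{\rm
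The number of values in Theorem \ref{thmcounter} is minimal, since an $H_v$-group with a single-valued law is a group. Moreover, in $\bN$ all the bracketings and reorderings of a word $x_1,\ldots,x_n$ have the element $x_1\cdots x_n$ in common. Thus one does not recover \eqref{question} by imposing the analogue of $(W)$ for words of every length.
}\end{rem}

\subsection{Prescribed fundamental groups, rings and fields}

\begin{cor}\label{anygroup}
Every group $G$ is the fundamental group of an $H_v$-group in which $\beta^*\neq\beta$.
\end{cor}

\proof We endow $\bN\times G$ with the law $(u,g)\circ(v,h)=(u\circ v)\times\{gh\}$, which fulfills $(R)$ and $(W)$. Every product has the form $U\times\{g\}$ with $U\in\cP(\bN)$ and $g\in G$. All these sets occur, as one sees by giving the second coordinate $g$ to one factor and $1$ to the others. By Theorem \ref{thmcounter}, the classes of $\beta^*$ are the sets $\bN\times\{g\}$, and $(2,g)$ is not $\beta$-related to $(7,g)$. \endproof

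\begin{thm}\label{thmring}
Every ring $A$ is the fundamental ring of an $H_v$-ring in which $\gamma^*\neq\gamma$. In particular, there exist $H_v$-fields in which $\gamma$ is not transitive.
\end{thm}

\proof Let $Q=\{4,16\}$. On $R=\bN\times A$ we set
$$
(u,a)+(v,b)=(u\circ v)\times\{a+b\},\qquad (u,a)\cdot(v,b)=Q\times\{ab\}.
$$
Then $(R,+)$ is the $H_v$-group of Corollary \ref{anygroup} for the additive group of $A$, and the multiplication is associative. In each of the conditions \eqref{weakdist}, the two sets are $Q\times\{c\}$ and $(Q\circ Q)\times\{c\}$ for the same $c\in A$. They both contain $(16,c)$. Hence $R$ is an $H_v$-ring.

The set $Q$ is admissible. By Lemma \ref{key} and induction, every polynomial set has the form $U\times\{a\}$ with $U$ admissible. Thus $(2,0)$ and $(7,0)$ are not $\gamma$-related, and each class of $\gamma^*$ lies in some $\bN\times\{a\}$. Since $\gamma$ contains the relation $\beta$ of $(R,+)$, the classes of $\gamma^*$ are exactly the sets $\bN\times\{a\}$. It follows that $R/\gamma^*\simeq A$ and that $\gamma^*\neq\gamma$. \endproof

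\section{The equality $\beta^*=\beta^2$}\label{twosteps}

Theorem \ref{thmcounter} leaves open the possibility that arbitrarily long chains are needed to connect two elements of a class. In this section we show that this never happens.

We fix a stable family $\cU$ in an $H_v$-group $H$ and keep the notations of \S\ref{stable}. We write $x\sim_2 y$ when there exists $w\in H$ with $x\sim w\sim y$. The computation of Remark \ref{frenirem} yields two products with a common element. The next lemma shows that one can in addition move the factors, independently in the two products, without making the chain longer.

\begin{lem}\label{propagate}
Let $x\in H$, and assume that
\begin{equation}\label{approxunit}
\text{there exist $y,y'\in H$ such that $y'\in x\circ y$ and $y\sim_2y'$.}
\end{equation}
Then for every $x'\sim_2x$ and all $a,b\in H$ one has
\begin{equation}\label{concl}
b\in x'\circ a\ \Longrightarrow\ a\sim_2b.
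\end{equation}
\end{lem}

\proof Choose $x_0$ and $y_0$ such that
$$
x\sim x_0\sim x',\qquad y\sim y_0\sim y'.
$$
Let $b\in x'\circ a$. By $(R)$ there exists $z$ with $a\in y'\circ z$. By $(W)$ there exists
$$
w\in\big((x_0\circ y_0)\circ z\big)\cap\big(x_0\circ(y_0\circ z)\big).
$$
The two sets
$$
S=\big(\{x,x_0\}\circ\{y,y_0\}\big)\circ z,\qquad T=\{x_0,x'\}\circ\big(\{y_0,y'\}\circ z\big)
$$
are small by \eqref{smallprod}, and both contain $w$. Moreover
$$
a\in y'\circ z\subset(x\circ y)\circ z\subset S,\qquad b\in x'\circ a\subset x'\circ(y'\circ z)\subset T.
$$
Hence $a\sim w\sim b$. \endproof

\begin{thm}\label{thmtwo}
For any stable family in an $H_v$-group, the relations $\approx$ and $\sim_2$ coincide. In particular,\vspace{.05in}

$\bullet$~$\beta^*=\beta^2$ in every $H_v$-group,\vspace{.05in}

$\bullet$~$\gamma^*=\gamma^2$ in every $H_v$-ring.
\end{thm}

\proof Let $E$ be the set of elements $x\in H$ which fulfill \eqref{approxunit}. Take any $y\in H$. By $(R)$ there exists $x$ with $y\in x\circ y$, and then $x\in E\cap\omega$. If $x\in E$ and $x'\sim x$, then \eqref{concl}, applied to any $a$ and any $b\in x'\circ a$, shows that $x'\in E$. By induction on the length of a chain, one gets $\omega\subset E$.

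Let now $a\approx b$. By \eqref{heart} there is $x\in\omega\subset E$ such that $b\in x\circ a$. Lemma \ref{propagate}, with $x'=x$, gives $a\sim_2b$. The converse implication holds by definition. \endproof

By Theorems \ref{thmcounter} and \ref{thmring}, the exponent $2$ cannot be lowered in either statement.

\section{$H_v$-groups with a finite class}\label{finite}

In the examples of section \ref{counter} all the classes are infinite. In this section we prove that this is unavoidable. As before, $\cU$ is a stable family in an $H_v$-group $H$.

\subsection{The core of a finite class}

\begin{defn}
Let $A,B\subset H$. A map $f:A\to B$ is reflecting if every subset $S\subset A$ whose image $f(S)$ is small is itself small.
\end{defn}

Identity maps are reflecting, and a composite of reflecting maps is reflecting.

Let $K$ be a finite class. Among the reflecting maps $K\to K$ we choose one, denoted by $r$, whose image $C=r(K)$ has the least possible cardinality. The set $C$ plays the role of the core of a finite graph in \cite{HN}. The following lemma says that, followed by $r$, any division by elements of a small set permutes $C$.

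\begin{lem}\label{division}
Let $X\subset H$ be small, and let $s:C\to K$ be a map such that $c\in X\circ s(c)$ for all $c\in C$. Then the composite $rs$ is a permutation of $C$.
\end{lem}

\proof For $S\subset C$ one has $S\subset X\circ s(S)$. Thus $s$ is reflecting, by \eqref{smallprod}. Then $rsr:K\to K$ is reflecting, and its image is $rs(C)\subset C$. By the choice of $r$ one has $rs(C)=C$. Since $C$ is finite, $rs$ is bijective. \endproof

For $x\in\omega$ we let
$$
\Sigma(x)=\{s:C\to H\mid c\in x\circ s(c)\ \text{ for all } c\in C\}.
$$
This set is non-empty by $(R)$, and its elements take their values in $K$ by \eqref{hom}. The conditions imposed on the values $s(c)$ at different points $c$ are independent of each other.

\begin{lem}\label{rigid}
The permutation $rs$ of $C$ is the same for all $x\in\omega$ and all $s\in\Sigma(x)$.
\end{lem}

\proof Since $\sim$ is reflexive and any two elements of $\omega$ are joined by a chain, it is enough to compare $s\in\Sigma(x)$ and $s'\in\Sigma(x')$ when $x\sim x'$. Fix $c_0\in C$ and define $t:C\to K$ by
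$$
t(c_0)=s'(c_0),\qquad t(c)=s(c)\quad\text{for } c\neq c_0 .
$$
Lemma \ref{division} applies to $s$ and to $t$, with the small set $X=\{x,x'\}$. Thus $rs$ and $rt$ are two permutations of $C$ which agree outside $c_0$. Hence they also agree at $c_0$, \ie $rs(c_0)=rs'(c_0)$. Since $c_0$ is arbitrary, $rs=rs'$. \endproof

\subsection{Classes as products}

\begin{thm}\label{thmfinite}
Let $\cU$ be a stable family in an $H_v$-group $H$. If one class is finite, then every class is a member of $\cU$. In particular, the relation $\sim$ is transitive.
\end{thm}

\proof Let $K$ be a finite class, let $r$ and $C$ be as above, and let $\theta$ be the permutation of Lemma \ref{rigid}. Fix $c\in C$. Let $y\in K$ be arbitrary. By \eqref{heart} there exists $x\in\omega$ such that $c\in x\circ y$. We can then choose $s\in\Sigma(x)$ with $s(c)=y$, and we obtain
$$
r(y)=rs(c)=\theta(c).
$$
The right hand side does not depend on $y$. Thus $r(K)$ is a singleton, and hence it is small. Since $r$ is reflecting, $K$ is small.

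By Lemma \ref{group}, any class $L$ has the form $x\circ K$. Hence $L$ is small, \ie $L\subset U$ for some $U\in\cU$. Any two elements of $U$ are related, so that $U$ lies in a single class. Therefore $L=U$. \endproof

\begin{cor}\label{corfinite}
In a finite $H_v$-group every class of $\beta^*$ is a product, and $\beta^*=\beta$. In a finite $H_v$-ring every class of $\gamma^*$ is a polynomial set, and $\gamma^*=\gamma$.
\end{cor}

\begin{rem}{\rm
Some authors define the relation $\gamma$ of an $H_v$-ring by using only the finite sums of finite products. These sets also form a stable family in $(R,+)$, so that Theorems \ref{thmtwo} and \ref{thmfinite} apply to this variant. Theorem \ref{thmring} holds for it as well. Indeed, the variant contains the relation $\beta$ of $(R,+)$ and is contained in $\gamma$, and in our example these two relations have the same transitive closure.
}\end{rem}

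\end{document}
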